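\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[a4paper, total={6.8in, 10in}]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\begin{document}
\title{Exact Newtonian cosmology in $\kappa$-deformed space--time and the fate of the initial singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Friedmann equations of Newtonian cosmology in $\kappa$-deformed space--time have been derived to first order in the deformation parameter $a$. That order cannot decide whether the initial singularity survives. We derive them to all orders, in a form common to all realizations of the coordinates, and solve them for the flat universe. They contain a new term proportional to the pressure. There is no classical bounce for either sign of $a$. For $a<0$, however, the big bang of the radiation-dominated universe is replaced by a past-eternal exponential expansion with a bounded Hubble parameter. We then quantize the model for $a<0$ and the equation of state $p=(\gamma-1)\rho c^2$. We prove that the evolution is unitary, with no boundary condition at zero radius, if and only if $\gamma\geq1$. The commutative theory needs such a condition for all these fluids. For $1\leq\gamma<\frac43$, every state of positive energy bounces with probability one. The value $\frac43$ is sharp, and for radiation we obtain the bounce probability in closed form.
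\end{abstract}

\section{Introduction}

Whether the universe began in a singularity is a question that any theory of gravity at short distances has to answer. Newtonian cosmology offers a simple setting in which to ask it. One follows a galaxy of mass $m$ on the boundary of a homogeneous sphere of mass $M$ and radius $R$. Its energy balance, together with the first law of thermodynamics, reproduces the Friedmann equations of general relativity \cite{milne,mccrea,jordan}. The method has been used to study bounces caused by quantum corrections to the Newtonian potential \cite{bargueno,mandal}, and the effects of non-commuting space coordinates \cite{romero}.

Non-commutative space--times build a fundamental length into the geometry. In the $\kappa$-deformed space--time \cite{lukierski,majidruegg} the coordinates obey
\be
[\hat x_i,\hat x_j]=0,\qquad [\hat x_0,\hat x_i]=ia\hat x_i , \label{alg}
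\ee
where $a$ is a length. The Kepler problem on this space--time was studied to first order in $a$ in \cite{kapoor}. In \cite{majid}, a Schr\"odinger equation with deformed inertial and gravitational masses was obtained from the $\kappa$-deformed wave operator. The terms in which the potential multiplies the time derivative were dropped there, as is appropriate for weak fields.

Newtonian cosmology was brought to this space--time by Harikumar, Sreekumar and Panja \cite{hsp}, whose work is our starting point. For two realizations of the coordinates, they found that the Friedmann equations are corrected by constant factors at first order in $a$. They also argued from the uncertainty relation of Equation~(\ref{alg}) that the universe should bounce. Rajagopal and Wu \cite{rw} later used an entropic force to derive a first-order correction proportional to $a\rho^{3/2}$, and found a bounce. It occurs at the density where this correction cancels the leading term, so that higher orders are not under control there. The recent study of $\kappa$-deformed primordial fluctuations in \cite{yrw} is also perturbative. Non-singular cosmologies are known for other deformations, in which the brackets of the cosmological variables are modified directly \cite{battisti,rastgoo}. For Equation~(\ref{alg}), we know of no treatment of the Newtonian universe that remains under control as $R\to0$.

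Quantization alone does not settle the matter. The commutative Newtonian universe has been quantized \cite{vieira}, and unitary bounces are known in quantum cosmology \cite{maeda,gryb}. The dynamics of these models, however, depends on a boundary condition at the singularity. A stronger requirement, due to Horowitz and Marolf \cite{hm}, is that no such condition should be needed.

In this paper, we solve the $\kappa$-deformed Newtonian model without expanding in $a$. The essential step concerns the energy $p_0$ that appears in the realization and in the dispersion relation. In \cite{hsp} it is treated as a fixed number. It is conserved, but it is also the variable conjugate to time, so it affects the rate at which time advances along a trajectory. Keeping this effect, we obtain exact Friedmann equations with a pressure term that is missing from \cite{hsp} already at first order. For $a<0$, this term moves the radiation singularity to the infinite past. The same effect changes the scalar product of the quantum theory, and the Horowitz--Marolf requirement is then met for every fluid of non-negative pressure. Scalar products of this singular type were proposed by Shabad \cite{shabad} as a prescription for the inverse-square potential. Here the scalar product follows from the deformed dynamics.

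The plan is as follows. In Section~\ref{s2}, we reduce all realizations to one canonical form. In Section~\ref{s3}, we derive the exact Friedmann equations and show that Hubble's law for dust fixes the coupling on which they depend. In Section~\ref{s4}, we find the scale factor for radiation, dust and vacuum energy, and exclude a classical bounce. Section~\ref{s5} treats the quantum evolution and the bounce, and Section~\ref{s6} contains our conclusions.

\section{Kappa Deformed Space--Time and Its Realizations}\label{s2}

This section collects the kinematics we need. It is known that realizations are related by canonical transformations \cite{carmona}, and the variables $T,\vec X$ below appear in \cite{smolin,alr}. We include the short derivations to fix the signs.

We write $\hat x_0=-c\hat t$ and $\lambda=a/\hbar c$. The Poisson brackets corresponding to Equation~(\ref{alg}) are
\be
\{\hat x_i,\hat x_j\}=0,\qquad \{\hat t,\hat x_i\}=-\lambda\hat x_i . \label{pb}
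\ee
A realization expresses $\hat t,\hat x_i$ through canonical variables with $\{x_i,p_j\}=\delta_{ij}$ and $\{t,E\}=-1$.

\subsection{$\varphi$-Realization}

With $A=-\lambda E$, the realizations of \cite{meljanac} used in \cite{hsp} read
\be
\hat x_i=x_i\,\varphi(A),\qquad \hat t=t+\lambda\Big(1+\frac{\varphi'(A)}{\varphi(A)}\Big)\,\vec x\cdot\vec p ,
\ee
where $\varphi>0$ and $\varphi(0)=1$. Define
\be
\vec X=\varphi\,\vec x,\qquad \vec P=\frac{\vec p}{\varphi},\qquad T=t+\lambda\frac{\varphi'}{\varphi}\,\vec x\cdot\vec p . \label{can}
\ee
Since $d\varphi=-\lambda\varphi'\,dE$, we have $\vec P\cdot d\vec X+T\,dE=\vec p\cdot d\vec x+t\,dE$. The transformation is therefore canonical, and it gives
\be
\hat x_i=X_i,\qquad \hat t=T+\lambda\,\vec X\cdot\vec P . \label{normal}
\ee
The free dispersion relation of \cite{meljanac,hsp} assigns a constant value to the Casimir function
\be
\mathcal D=\frac{4}{\lambda^2}\sinh^2\frac A2-c^2\vec p^{\;2}\frac{e^{-A}}{\varphi^2}
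=\frac{4}{\lambda^2}\sinh^2\frac{\lambda E}{2}-c^2e^{\lambda E}\vec P^{\,2}. \label{casimir}
\ee
The function $\varphi$ has disappeared from both Equations~(\ref{normal}) and (\ref{casimir}).

\subsection{General Realization}

Now let $\hat x^\mu=x^\nu\varphi_\nu{}^{\mu}(p)$ be any smooth solution of Equation~(\ref{pb}) with $\varphi_\nu{}^\mu(0)=\delta_\nu^\mu$. The $\alpha,\beta,\gamma$-realization of \cite{hsp} is of this type, truncated at first order. On functions $F$ of the momenta, define the vector fields $v_0F=\{\hat t,F\}$ and $v_iF=\{\hat x_i,F\}$. They are independent near zero momentum, and the Jacobi identity gives
\be
[v_i,v_j]=0,\qquad [v_0,v_i]=-\lambda v_i .
\ee
Give the new coordinates $(E,\vec P)$ to the point reached from zero momentum by following $-v_0$ for a parameter interval $E$, and then each $v_i$ for an interval $P_i$. As the $v_i$ commute, $v_i=\partial/\partial P_i$. At $\vec P=0$ we have $v_0=-\partial/\partial E$, and the second commutator then integrates to
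\be
v_0=-\frac{\partial}{\partial E}+\lambda P_i\frac{\partial}{\partial P_i}.
\ee
A change of momentum coordinates extends to a canonical transformation in which the new positions $T,\vec X$ are linear in the old ones. A function linear in the positions is determined by its vector field, so Equation~(\ref{normal}) follows again.

Every realization is thus a coordinate chart on the phase space $(T,\vec X;E,\vec P)$. We work on this phase space and express the motion through $\hat t$ and $R=\sqrt{\hat x_i\hat x_i}$. No result then depends on the realization.

\section{Exact Friedmann Equations from Newtonian Dynamics}\label{s3}

In this section, we couple the galaxy to the gravitational potential and derive its radial motion to all orders in $a$. As in \cite{hsp}, the potential energy and the first law of thermodynamics are
\be
V(R)=-\frac{GmM(R)}{R},\qquad M=\frac{4\pi}{3}\rho R^3,\qquad \frac{dM}{dR}=-\frac{4\pi R^2p}{c^2}, \label{fluid}
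\ee
where $\rho>0$ is the mass density. From here on, $p$ denotes the pressure. These relations imply
\be
V'=\frac{4\pi Gm}{3}\Big(\rho+\frac{3p}{c^2}\Big)R,\qquad (RV)'=\frac{4\pi Gm\,pR^2}{c^2}. \label{Vp}
\ee

\subsection{The Energy Equation}

Let $mc^2$ be the rest energy of the galaxy, and put $\mu=\lambda mc^2=amc/\hbar$ and $E=mc^2+\ve$. We define the model by adding the potential to the dispersion relation:
\be
\mathcal D=\frac{4}{\lambda^2}\sinh^2\frac\mu2+\frac{2\sinh\mu}{\lambda}\,V(R).
\ee
The coefficient of $V$ is fixed by requiring $\ve=V+O(V^2)$ for a galaxy at rest. For radial motion with momentum $P$, this equation becomes
\be
\mathcal C\equiv e^{\lambda\ve}\frac{P^2}{2m_I}+V(R)-f(\ve)=0,\qquad m_I=m\,e^{-\mu}\,\frac{\sinh\mu}{\mu}>0 . \label{C}
\ee
The inertial mass $m_I$ is the one found in \cite{majid}. With $z=e^{-\lambda\ve}$, the function $f$ is
\be
f_{\rm rel}(\ve)=\frac{\cosh(\mu+\lambda\ve)-\cosh\mu}{\lambda\sinh\mu}
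=\frac{1-z}{\lambda z}\cdot\frac{e^{\mu}-ze^{-\mu}}{2\sinh\mu}.
\ee
The last factor vanishes on the negative-energy branch $E=-mc^2$, and at $a=0$ it equals $1+\ve/2mc^2$. The Newtonian reduction replaces it by its value at rest, which is $1$. This gives
\be
f_{\rm N}(\ve)=\frac{e^{\lambda\ve}-1}{\lambda}.
\ee
For $f=f_{\rm N}$, Equation~(\ref{C}) is equivalent to
\be
1-\frac{\lambda P^2}{2m_I}=z\,(1+\lambda V). \label{pencil}
\ee
Solving for the energy, we obtain the Hamiltonian to all orders in $a$,
\be
\ve=-\frac1\lambda\ln\Big(1-\frac{\lambda P^2}{2m_I}\Big)+\frac1\lambda\ln\big(1+\lambda V\big). \label{ham}
\ee
For $a<0$, it is defined for all $P$ and all $R>0$.

The choice $f_{\rm N}$ is the only one, with $f(0)=0$ and $f'(0)=1$, for which the energy is a kinetic term plus a potential term. To see this, write Equation~(\ref{C}) as $\mathcal K+zV=F(z)$, where $\mathcal K=P^2/2m_I$ and $F=zf$. Implicit differentiation gives
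\be
\frac{\partial^2\ln z}{\partial\mathcal K\,\partial V}=-\frac{F''(z)}{(F'(z)-V)^3},
\ee
which vanishes identically only for linear $F$, that is, for $F=(1-z)/\lambda$. We use $f_{\rm N}$ in Section~\ref{s5}. The classical results hold for any $f$ with $f(0)=0$ and $f'(0)=1$, including $f_{\rm rel}$.

To compare with \cite{hsp}, take $\varphi=e^{-A}$, for which $\hat t=t$. In the commutative variables, Equation~(\ref{C}) reads
\be
e^{-\lambda E}\Big(\frac{\mu}{\sinh\mu}\,\frac{\vec p^{\;2}}{2m}-\frac{GmM}{|\vec x|}\Big)=f(\ve).
\ee
Replace $E$ by $mc^2$ on the left and $f$ by $\ve$ on the right, and expand to first order. The result is the $\varphi$-realization Hamiltonian of \cite{hsp} with $p_0=mc$.

\subsection{The Friedmann Equations}

The constraint $\mathcal C$ generates the motion in a parameter $s$ through $dF/ds=\{F,\mathcal C\}$. The energy $\ve$ is constant, and on $\mathcal C=0$ we find
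\be
\frac{dR}{ds}=\frac{e^{\lambda\ve}P}{m_I},\qquad \frac{dP}{ds}=-V',\qquad \frac{dT}{ds}=f'-\lambda(f-V). \label{eom}
\ee
It follows that
\be
\Big(\frac{dR}{ds}\Big)^2=\frac{2e^{\lambda\ve}}{m_I}(f-V),\qquad
\frac{d^2R}{ds^2}=-\frac{e^{\lambda\ve}}{m_I}V',\qquad
\frac{d(RP)}{ds}=2(f-V)-RV' . \label{eom2}
\ee
Using $\hat t=T+\lambda RP$ and Equation~(\ref{Vp}), we obtain
\be
\frac{d\hat t}{ds}=f'+\lambda f-\lambda(RV)'=N L,\qquad
N=f'+\lambda f,\qquad L=1-\frac{4\pi\lambda Gm}{Nc^2}\,pR^2 . \label{lapse}
\ee
The constant $N$ equals $1$ at $\ve=0$, and we consider energies for which $N>0$. Let $H=R^{-1}dR/d\hat t$. Wherever $L\neq0$, substituting $d/ds=NL\,d/d\hat t$ in Equation~(\ref{eom2}) gives the two Friedmann equations
\begin{align}
L^2H^2&=\frac{8\pi G_\ve}{3}\rho-\frac{K}{R^2}, \label{F1}\\
L\frac{d}{d\hat t}\Big(L\frac{dR}{d\hat t}\Big)&=-\frac{4\pi G_\ve}{3}\Big(\rho+\frac{3p}{c^2}\Big)R , \label{F2}
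\end{align}
with the constants
\be
G_\ve=G\,\frac{m\,e^{\lambda\ve}}{m_IN^2},\qquad K=-\frac{2e^{\lambda\ve}f(\ve)}{m_IN^2}.
\ee
\emph{Equations~(\ref{F1}) and (\ref{F2}) are exact in $a$, and they hold for every realization and every equation of state.} The flat universe has $\ve=0$, and then
\be
H^2\Big(1-\frac{4\pi aGm}{\hbar c^3}\,pR^2\Big)^2=\frac{8\pi G_*}{3}\rho,\qquad G_*=\frac{Gm}{m_I}=\frac{2\mu\,G}{1-e^{-2\mu}} . \label{flat}
\ee

At first order $G_*=G(1+\mu)$. This agrees with the factor $1+(2ap_0-amc)/\hbar$ of \cite{hsp} at $p_0=mc$. The second Hamiltonian of \cite{hsp} has a different kinetic term, and its constant factor corresponds to a different value of $m_I$. The pressure term in Equation~(\ref{flat}) is new. For $p\sim\rho c^2$, its relative size is $\mu GM/Rc^2$, which grows without bound as $R\to0$, however small $a$ is.

\subsection{Hubble's Law Fixes the Coupling}\label{s3.3}

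One may ask whether the pressure term depends on the way we inserted the potential. Consider any energy equation that is linear in $P^2$ and $V$, with coefficients depending on $\ve$. After dividing by the coefficient of $V$, we can write it as
\be
\chi(\ve)\frac{P^2}{2m_I}+V=f(\ve),\qquad \chi(0)=1,\quad f(0)=0,\quad f'(0)=1, \label{general}
\ee
for some $m_I>0$. At $\ve=0$, the steps leading to Equation~(\ref{lapse}) now give
\be
\frac{d\hat t}{ds}=1+\chi'(0)V-\lambda(2V+RV'),
\ee
while $dR/ds$ is unchanged. The flat universe thus depends on $\chi$ and $f$ only through $\chi'(0)$. For dust $RV'=-V$, so
\be
H^2\Big(1-\frac{4\pi}{3}\big(\chi'(0)-\lambda\big)Gm\rho R^2\Big)^2=\frac{8\pi G_*}{3}\rho .
\ee
Hubble's law requires concentric spheres of equal density to have equal $H$. This holds if and only if $\chi'(0)=\lambda$, which is the value supplied by the Casimir function. Hence \emph{within the class (\ref{general}), Hubble's law for flat dust implies Equation~(\ref{flat}) for every fluid}, with only the value of $G_*$ left free.

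\section{The Scale Factor to All Orders}\label{s4}

We now solve Equation~(\ref{flat}) for $p=(\gamma-1)\rho c^2$. Let $R_0$, $M_0$ and $\rho_0$ be the values at a reference time $\hat t_0$, and let $S=R/R_0$ be the scale factor. Equation~(\ref{fluid}) gives $\rho=\rho_0S^{-3\gamma}$, so that
\be
V=-\frac{k}{R^{n}},\qquad n=3\gamma-2,\qquad k=GmM_0R_0^{\,n-1}.
\ee
We introduce
\be
H_0=\sqrt{\frac{8\pi G_*\rho_0}{3}},\qquad \tau=H_0(\hat t-\hat t_0),\qquad \delta=\frac{\lambda GmM_0}{R_0}.
\ee
The number $\delta$ has the sign of $a$, and $L=1-3(\gamma-1)\delta S^{-n}$. We choose the reference time so that $L>0$ at $S=1$. On the expanding branch, Equation~(\ref{flat}) becomes
\be
\frac{d\tau}{dS}=S^{n/2}-3(\gamma-1)\,\delta\,S^{-n/2}. \label{quad}
\ee
The contracting branch follows from $\tau\to-\tau$.

\subsection{Radiation $(\gamma=\frac43)$}

Here $n=2$, and Equation~(\ref{quad}) integrates to
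\be
\tau=\frac{S^2-1}{2}-\delta\ln S . \label{rad}
\ee
For $a<0$, the right side increases from $-\infty$ to $\infty$ as $S$ runs over $(0,\infty)$. In terms of the Lambert function, defined by $W(x)e^{W(x)}=x$, we find
\be
S^2=|\delta|\;W\!\Big(\frac{1}{|\delta|}\,e^{(1+2\tau)/|\delta|}\Big),\qquad H=\frac{H_0}{S^2+|\delta|}. \label{radsol}
\ee
For $\tau>-\frac12$, the limit $a\to0$ returns the commutative solution $S=\sqrt{1+2\tau}$. That solution ends at $\tau=-\frac12$, whereas Equation~(\ref{radsol}) continues to all earlier times. As $\tau\to-\infty$,
\be
S\simeq e^{(1+2\tau)/2|\delta|},\qquad H\to H_{\max}=\frac{H_0}{|\delta|}=\frac{1}{|\lambda|}\sqrt{\frac{2}{m_Ik}} .
\ee
This behaviour is not analytic in $a$, so no finite order of an expansion of $S$ can show it. Differentiating $H$ gives
\be
\frac{dH}{d\hat t}=-2H^2\Big(1-\frac{H}{H_{\max}}\Big), \label{Hdot}
\ee
so every time derivative of $H$ is a polynomial in $H$. We conclude that \emph{for $a<0$, the flat radiation-dominated universe exists for all times, has finite density at each time, and has $H$ and all its derivatives bounded.}

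Since $dS/d\tau=S/(S^2+|\delta|)$, the expansion accelerates for $S^2<|\delta|$ and then passes into the usual radiation era. The speed of the galaxy is largest at the transition, where it equals $(2m_I|\lambda|)^{-1/2}=c/\sqrt{e^{2|\mu|}-1}$. An expansion law of the form (\ref{Hdot}) is known from bulk-viscous and decaying-vacuum models \cite{murphy,lima}. A cubic equation of this form also occurs in \cite{rw}, as a first-order truncation with a different coefficient. Here it is exact, and the fluid is ordinary radiation.

Non-commutative time coordinates can produce effects that are artifacts of the coordinates \cite{alr}. The present effect does not come from the difference between $\hat t$ and $T$. By Equation~(\ref{eom2}), $RP$ is constant for flat radiation. The times $\hat t$, $T$ and the commutative time $t$ of every $\varphi$-realization therefore differ only by constants. Nor does the effect require flatness. For general $\ve$, Equation~(\ref{F1}) gives
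\be
H^2=\frac{2e^{\lambda\ve}}{m_I}\,\frac{k+fR^2}{(NR^2+|\lambda|k)^2}\;\longrightarrow\;e^{\lambda\ve}H_{\max}^2\qquad(R\to0), \label{Hgen}
\ee
so $R=0$ again lies at infinite time.

For $a>0$, the right side of Equation~(\ref{rad}) has a minimum at $S^2=\delta$. The expansion then starts at a finite time and a finite density, with infinite $H$.

\subsection{Dust $(\gamma=1)$}

The pressure term vanishes, and
\be
S=\Big(1+\frac32\tau\Big)^{2/3}.
\ee
To all orders and for both signs of $a$, the only effect is the replacement of $G$ by $G_*$. The classical big bang remains, at $\tau=-\frac23$.

\subsection{Vacuum $(\gamma=0)$}

Here $n=-2$, and we obtain
\be
\tau=\ln S+\frac{3\delta}{2}(S^2-1),\qquad H=\frac{H_0}{1+3\delta S^2}.
\ee
The exponential expansion found in \cite{hsp} lasts only while $3|\delta|S^2\ll1$. For $a>0$, we have $S^2=W(3\delta e^{2\tau+3\delta})/3\delta$, which grows linearly in $\tau$ at late times. For $a<0$, $H$ diverges at the finite time when $S^2=1/3|\delta|$.

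\subsection{Other Fluids and the Absence of a Classical Bounce}

For $a<0$ and $\gamma>1$, Equation~(\ref{quad}) gives
\be
H=\frac{H_0}{S^{1+n/2}+3(\gamma-1)|\delta|\,S^{1-n/2}} .
\ee
This is bounded if and only if $n\geq2$. The integral of Equation~(\ref{quad}) diverges at $S=0$ under the same condition. For $a>0$ and $\gamma>1$, $L$ has a zero, at which $H$ diverges at a finite time. Thus, \emph{among flat universes with $\gamma\geq1$, the expansion is past-eternal with bounded $H$ precisely when $a<0$ and $\gamma\geq\frac43$.}

A bounce would be a local minimum of $R$ along the trajectory, a notion that does not depend on the time variable. If $\rho+3p/c^2>0$, Equations~(\ref{Vp}) and (\ref{eom2}) give $d^2R/ds^2<0$, so there is no such minimum at any energy. In the flat case $(dR/ds)^2=-2V/m_I>0$, so there is no turning point for any fluid. Hence \emph{neither ordinary matter nor a flat universe has a classical bounce, for any value of $a$ and any realization.}

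The uncertainty relation invoked in \cite{hsp} does not supply a minimum radius either. Conjugation by $e^{ib\hat x_0}$, with $b$ real, rescales all the $\hat x_i$ by a common factor and leaves $\hat x_0$ unchanged. Any state can therefore be shrunk towards $R=0$ at fixed $\Delta\hat x_0$, in agreement with the sharp localization found in \cite{dp}. A bounce has to come from the quantum dynamics, to which we now turn.

\section{Quantum Evolution and the Bounce}\label{s5}

In this section $a<0$. Following the covariant quantization of \cite{aar}, we promote $T,\vec X,E,\vec P$ to canonical operators, so that Equation~(\ref{alg}) holds exactly. Since $\hat t$ does not commute with $R$, we describe the state by a wave function at given $T$, as in \cite{smolin}. The energy generates the same translation of $T$ and of $\hat t$.

We impose Equation~(\ref{pencil}) on the wave function. It has no ordering ambiguity, because $z=e^{|\lambda|\ve}$ commutes with $\vec X$ and $\vec P$, and these two occur in separate terms. For a spherically symmetric state $\Psi=e^{-i\ve T/\hbar}u/R$, it becomes
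\be
Zu\equiv\frac{1}{w}\Big(-\frac{d^2u}{dr^2}+u\Big)=z\,u,\qquad w=1+|\lambda V|,\qquad r=\frac Rd,\qquad d=\hbar\sqrt{\frac{|\lambda|}{2m_I}} . \label{Z}
\ee
For constant $\gamma$, we have $w=1+gr^{-n}$ with $g=|\lambda|k/d^{\,n}$.

The operator $Z$ is symmetric with respect to a measure $\sigma(r)dr$ only if $\sigma/w$ is constant, as an integration by parts shows. The probability distribution of the radius must therefore be $w|u|^2dr$, and the Hilbert space is $L^2\big((0,\infty),w\,dr\big)$. We first define $Z$ on smooth functions of compact support in $(0,\infty)$. For these,
\be
\langle u,Zu\rangle=\int_0^\infty\big(|u'|^2+|u|^2\big)\,dr\geq0 . \label{form}
\ee

\subsection{Unitarity without a Boundary Condition}

We use Weyl's alternative \cite{weidmann}. An end point is of \emph{limit circle} type if, for one value of $z$ and hence for all, every solution of $Zu=zu$ is square integrable near it with weight $w$. The operator $Z$ is essentially self-adjoint if and only if neither end point is of this type.

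At $z=0$ the solutions are spanned by $e^{r}$ and $e^{-r}$, whatever the fluid. Since $w\geq1$, the first is not square integrable at infinity. At $r=0$, both are square integrable if and only if $w$ is integrable there. Hence \emph{$Z$ is essentially self-adjoint if and only if}
\be
\int_0^{R_0}\frac{M(R)}{R}\,dR=\infty . \label{crit}
\ee
If $p\geq0$ at small $R$, Equation~(\ref{fluid}) shows that $M$ does not decrease as $R\to0$, and Equation~(\ref{crit}) holds. This covers any mixture of dust and radiation, and adding a positive vacuum energy does not spoil Equation~(\ref{crit}). For constant $\gamma$ we have $M\propto R^{3-3\gamma}$, so \emph{the condition is exactly $\gamma\geq1$.}

We assume Equation~(\ref{crit}) from now on and denote the closure again by $Z$. It is non-negative by Equation~(\ref{form}). It has no zero mode, because the only candidate, $e^{-r}$, is not normalizable. The Hamiltonian
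\be
\mathcal H=\frac{1}{|\lambda|}\ln Z
\ee
is thus self-adjoint, and $u_T=e^{-i\mathcal HT/\hbar}u$ is a uniquely determined unitary evolution. It is the quantum counterpart of Equation~(\ref{ham}).

The commutative theory does not have this property for any $\gamma\geq1$. Its zero-energy radial equation is $u''=-Uu$, where $U=2m|V|/\hbar^2$ is positive and decreasing in $R$. For a real solution,
\be
\frac{d}{dR}\Big(u^2+\frac{u'^2}{U}\Big)=u'^2\,\frac{d}{dR}\frac1U\geq0 .
\ee
All solutions are therefore bounded as $R\to0$. The origin is of limit circle type, and a boundary condition has to be chosen.

For the large-time behaviour, we use the unitary Liouville transformation $y=\int_1^r\sqrt w\,dr$, $v=w^{1/4}u$. It turns $Z$ into a Schr\"odinger operator,
\be
Z=-\frac{d^2}{dy^2}+Q,\qquad Q=\frac1w+\frac{w''}{4w^2}-\frac{5w'^2}{16w^3}, \label{Q}
\ee
where primes denote $d/dr$. For $w=1+gr^{-n}$ and $r\to\infty$, we have $Q=1+O(r^{-n})$ and $Q'=O(r^{-n-1})$.

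\subsection{Dust and Soft Fluids $(1\leq\gamma<\frac43)$}

Here $1\leq n<2$. Let $u$ be a normalized state for which $\langle Z\rangle=\langle e^{|\lambda|\mathcal H}\rangle$ is finite. This includes every state whose energy is bounded above. The compactly supported smooth functions are a core for $Z$, and hence for its quadratic form. Equation~(\ref{form}) and Hardy's inequality,
\be
\int_0^\infty\frac{|u|^2}{r^2}\,dr\leq4\int_0^\infty|u'|^2\,dr , \label{hardy}
\ee
therefore extend to such states. For $r\leq r_1$, we have $w\leq(r_1^2+gr_1^{2-n})/r^2$. Since $\langle Z\rangle$ is conserved, we obtain
\be
{\rm Prob}_T(r\leq r_1)=\int_0^{r_1}w|u_T|^2dr\leq4\big(r_1^2+g\,r_1^{2-n}\big)\langle Z\rangle\qquad\text{for all }T . \label{bound}
\ee
The right side tends to zero with $r_1$. Let $r_*>0$ be the value of $r_1$ at which it equals $\frac12$. Then
\be
\langle R\rangle_T\geq\tfrac12\,r_*d\qquad\text{for all }T. \label{min}
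\ee

It remains to show that the universe is large in the distant past and future. We use a theorem of Weidmann \cite{weidmann}. If $Q$ has bounded variation near $y=+\infty$ and limit $Q_\infty$, then $(Q_\infty,\infty)$ lies in the spectrum of any self-adjoint realization of $-d^2/dy^2+Q$, and the spectrum there is purely absolutely continuous. This holds whatever the behaviour at the other end point. By the estimates after Equation~(\ref{Q}), it applies with $Q_\infty=1$, that is, for $\ve>0$. If the energy distribution of $u$ is carried by $\ve>0$, the Riemann--Lebesgue lemma then gives $u_T\to0$ weakly as $T\to\pm\infty$.

We now apply the usual local compactness argument. Fix $r_1$, suppose first that $\langle Z\rangle<\infty$, and take any sequence $T_j\to\pm\infty$. By Equation~(\ref{form}), the functions $u_{T_j}$ are uniformly bounded and equicontinuous. A subsequence therefore converges uniformly on every interval $[\eta,r_1]$ with $\eta>0$, and its limit is zero by the weak convergence. By Equation~(\ref{bound}), the probability in $(0,\eta)$ is small uniformly in $j$ when $\eta$ is small. The sequence was arbitrary, so
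\be
\lim_{T\to\pm\infty}{\rm Prob}_T(r\leq r_1)=0\qquad\text{for every }r_1. \label{escape}
\ee
States with finite $\langle Z\rangle$ are dense among the positive-energy states. By unitarity, Equation~(\ref{escape}) extends to all of them.

Thus, \emph{for $1\leq\gamma<\frac43$, every state of positive energy contracts from infinite radius and re-expands to infinite radius with probability one.} If $\langle Z\rangle$ is finite, its mean radius obeys Equation~(\ref{min}) throughout. The energies may be arbitrarily close to the flat value $\ve=0$. For these fluids, the commutative theory also bounces once a boundary condition, such as $u(0)=0$, is imposed. In the deformed theory there is no condition to impose.

As a check, consider bound states for dust. Equation~(\ref{Z}) reads $-u''-(zg/r)u=(z-1)u$, and normalizability with the weight $w$ forces $u(0)=0$. The Coulomb spectrum gives $1-z=z^2g^2/4j^2$ with $j=1,2,\dots$, so that
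\be
\ve_j=-\frac{1}{|\lambda|}\ln\frac{1+\sqrt{1+g^2/j^2}}{2},\qquad g^2=\frac{2m_I|\lambda|k^2}{\hbar^2}.
\ee
As $a\to0$, these tend to the Bohr levels $-mk^2/2\hbar^2j^2$.

\subsection{Radiation and Stiffer Fluids $(\gamma\geq\frac43)$}

For $n\geq2$, the point $r=0$ is mapped to $y=-\infty$. As $r\to0$, Equation~(\ref{Q}) gives
\be
Q=\frac{1}{4g}+O(r^2)\quad(n=2),\qquad Q=O(r^{n-2})\quad(n>2).
\ee
Call the limit $Q_-$. Since $dy\simeq\sqrt g\,r^{-n/2}dr$ at small $r$, the difference $Q-Q_-$ is integrable in $y$ near $-\infty$. Likewise $Q-1$ is integrable near $+\infty$.

We thus have scattering on the whole line by a short-range potential step. For $z>\max(1,Q_-)$, an incident packet splits into a reflected and a transmitted packet, with probabilities given at each energy by the flux ratios of the stationary solution \cite{ds}. The logarithm is smooth and increasing on $(0,\infty)$, and $Z$ has no zero mode. By the invariance principle for wave operators \cite{rs}, these probabilities are then the same for $\mathcal H$ as for $Z$. The stationary solution that is purely outgoing at $y=-\infty$ carries a non-zero flux. Flux conservation therefore makes the probability of reflection, which is the probability of a bounce, strictly less than one.

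For radiation we can compute it. Now $g=2m_Ik/\hbar^2$, and we take $g>\frac14$, as holds for any macroscopic universe. For $\ve>0$, Equation~(\ref{Z}) becomes
\be
u''+\Big(q^2+\frac{\nu^2+\frac14}{r^2}\Big)u=0,\qquad q=\sqrt{z-1},\qquad \nu=\sqrt{zg-\tfrac14}.
\ee
The solution outgoing at $y=-\infty$ behaves as $r^{1/2-i\nu}$ at small $r$. It is $u=\sqrt r\,J_{-i\nu}(qr)$, and at large $r$
\be
u\simeq\frac{1}{\sqrt{2\pi q}}\Big(e^{\pi\nu/2}\,e^{-i(qr-\pi/4)}+e^{-\pi\nu/2}\,e^{i(qr-\pi/4)}\Big).
\ee
The first term is the contracting wave and the second is the expanding one. \emph{A contracting radiation-dominated universe of energy $\ve>0$ therefore bounces with probability}
\be
\mathcal P_{\rm bounce}=e^{-2\pi\nu},\qquad \nu=\sqrt{\frac{2Gm\,m_IM_0R_0}{\hbar^2}\,e^{|\lambda|\ve}-\frac14}\;. \label{prob}
\ee
A reflection coefficient of this form is familiar from the inverse-square potential with an absorbing centre \cite{alliluev}, and Shabad \cite{shabad} described the absorbed waves as a second channel. Here no absorption is imposed, and the second channel belongs to the unique unitary evolution.

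This channel is the exponential phase of Section~\ref{s4}. The transmitted wave has wave number $q_-=\nu/\sqrt g$ in $y\simeq\sqrt g\ln r$, and energy $\ve=|\lambda|^{-1}\ln(q_-^2+1/4g)$. Its group velocity gives
\be
\Big|\frac{d\ln R}{dT}\Big|=\frac{2\nu}{\hbar|\lambda|gz}=e^{\lambda\ve/2}H_{\max}\sqrt{1-\frac{1}{4gz}},
\ee
which agrees with Equation~(\ref{Hgen}) for $g\gg1$.

Finally, Equations~(\ref{form}) and (\ref{hardy}) give $\langle u,Zu\rangle\geq\int(1+1/4r^2)|u|^2dr\geq\langle u,u\rangle/4g$, and so
\be
\mathcal H\geq-\frac{\ln 4g}{|\lambda|}.
\ee
The bound is sharp, because the continuous spectrum of $Z$ starts at $Q_-=1/4g$. In the commutative theory with $g>\frac14$, the energy is unbounded below for every self-adjoint boundary condition \cite{case}. The deformation removes this instability as well.

\section{Conclusions}\label{s6}

We have derived the Friedmann equations of $\kappa$-deformed Newtonian cosmology to all orders in $a$, independently of the realization. They contain the first-order factor of \cite{hsp} and, in addition, a pressure term that dominates at small radius. For $a<0$, the results on the singularity are as follows.

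\begin{center}
\begin{tabular}{llll}
\hline
Fluid & Classical flat universe & Condition at $R=0$ & Bounce probability\\
\hline
$1\leq\gamma<\frac43$ & big bang at finite time & none needed & $1$\\
$\gamma=\frac43$ & past-eternal, $H\to H_{\max}$ & none needed & $e^{-2\pi\nu}$\\
$\gamma>\frac43$ & past-eternal, $H\to0$ & none needed & less than $1$\\
\hline
\end{tabular}
\end{center}

The last column refers to positive energy, with $g>\frac14$ for radiation. The bounce anticipated in \cite{hsp} therefore does occur for dust when $a<0$, as a consequence of the quantum dynamics. For a macroscopic radiation-dominated universe it is exponentially improbable, and the big bang is instead replaced by a phase of exponential expansion. In contrast to the bounce of \cite{rw}, these conclusions involve no truncation in $a$. The model of \cite{rw} changes the force law itself, so our exclusion of a classical bounce does not apply to it.

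Our statements are exact within the Newtonian model defined by Equations~(\ref{fluid}) and (\ref{C}), with $f=f_{\rm N}$ in the quantum theory. We have not derived this model from a non-commutative theory of general relativity. The pressure term depends on $R$, so for $p\neq0$ the solutions describe the boundary of a finite universe, and inner shells do not follow the same scale factor. In the past-eternal solutions the density is finite at each time but unbounded as $\hat t\to-\infty$. For $a>0$ the weight $1+\lambda V$ changes sign, and we make no claim about the quantum theory. The constant $G_*$ depends on the mass $m$, as its first-order form in \cite{hsp} does, and we draw no conclusion from it about the Hubble tension. A comparison with observations would require a rule for how the deformation acts on composite bodies.

\end{document}
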